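\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ci}{\mathbb S^1}
\newcommand{\W}{\mathscr W}
\newcommand{\Cr}{\operatorname{Cr}}

\title{\textbf{A Short Proof of the Phase Transition for Circle Maps with a Flat Spot and Different Critical Exponents}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmisano and Tangue found a curve in the plane of critical exponents across which the geometry of Fibonacci circle maps with a flat interval changes. We give a short, self-contained proof of their theorem by following a single scaling ratio. The proof also removes their assumption on the initial map: the renormalizations are bounded if $1/\ell_1+1/\ell_2<1$ and degenerate otherwise.
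\end{abstract}

\section{Introduction}

Circle maps with a flat interval arise as return maps of Cherry flows and as truncations of non-invertible circle maps. Their small scale geometry is governed by the critical exponents $\ell_1,\ell_2\ge1$ at the two ends of the flat interval. When the exponents are equal, the geometry passes from degenerate to bounded at the value $2$, see \cite{GJSTV,GSTV}. When one of them is $1$, it is degenerate, see \cite{G,VT}.

Palmisano and Tangue \cite{PT} treat arbitrary exponents in the class $\W$ of maps with Fibonacci rotation number. They attach to the $n^{th}$ renormalization a vector $w_n$ of four logarithmic scaling ratios. Up to bounded errors, $w_{2n}$ evolves under a $4\times4$ matrix, and the geometry is decided by its coordinate $C_u(n)$ along an eigenvector $E_u$ with eigenvalue $\lambda_u$. The renormalizations are called bounded if $\limsup C_u(n)<\infty$ and degenerate otherwise. The sets of exponents where $\lambda_u<1$, $\lambda_u=1$ and $\lambda_u>1$ are, respectively,
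$$
Q_+=\Big\{\tfrac1{\ell_1}+\tfrac1{\ell_2}<1\Big\},\qquad
\Gamma=\Big\{\tfrac1{\ell_1}+\tfrac1{\ell_2}=1\Big\},\qquad
Q_-=\Big\{\tfrac1{\ell_1}+\tfrac1{\ell_2}>1\Big\}.
$$
The main theorem of \cite{PT} asserts boundedness in $Q_+$. In $Q_-$ it allows both behaviors, and asserts degeneracy when $C_u(0)\ge K_\delta$, where $K_\delta$ depends on a $\mathcal C^2$ bound $\delta$ for the diffeomorphic parts of the map. Its authors expected this condition to be superfluous. Tangue Ndawa \cite{T1,T2} later obtained boundedness in $Q_+$ by recursive inequalities, and degeneracy in the square $[1,2]^2$ for $\mathcal C^3$ maps with negative Schwarzian derivative. We prove the following, see Theorem \ref{main}.

\paragraph{Theorem A.} Let $f\in\W$.
\begin{itemize}
\item[-] If $(\ell_1,\ell_2)\in Q_+$, the renormalizations of $f$ are bounded.
\item[-] If $(\ell_1,\ell_2)\in Q_-\cup\Gamma$, they are degenerate, whatever the value of $C_u(0)$.
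\end{itemize}

This contains the theorem of \cite{PT}, with any choice of $K_\delta$. We know of no earlier proof of unconditional degeneracy in the whole of $Q_-$.

The idea is the following. Let $0$ be the image of the flat interval and let $U_n=(-1)^n[a_n,b_n]$ be its closest preimages. Put $\mu(I,J)=\int_I\int_J(x-y)^{-2}dx\,dy$. On the pair formed by $U_{n+1}$ and the half-line on the other side of $0$, the value of $\mu$ is exactly $\log(b_{n+1}/a_{n+1})$. That half-line contains $U_n$ and $U_{n+2}$, so
\begin{equation}\label{idea}
\log\frac{b_{n+1}}{a_{n+1}}\ \ge\ \mu(U_n,U_{n+1})+\mu(U_{n+1},U_{n+2}).
\end{equation}
The dynamics bounds the two terms from below by means of the two preceding ratios. The result is a linear recursive inequality in which no additive constant is lost. Hence no large initial value is needed, and no estimate has to be uniform in $f$. Everything else is read off from one distortion bound applied to four intervals. This replaces the recursion in five coordinates and three diffeomorphisms of \cite{PT}. The a priori bound that we need, which \cite{PT} imports from \cite{GJSTV}, is proved below.

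The same estimates give the geometric consequences stated as Theorem B in \cite{PT}, see Theorem \ref{geometry}. They play no part in the proof of Theorem A.

\paragraph{Theorem B.} Let $f\in\W$.
\begin{itemize}
\item[-] In the bounded case $w_n=O(1)$, and the non-wandering set has positive Hausdorff dimension.
\item[-] In the degenerate case this dimension is zero. If $\lambda_u>1$, then $w_{2n}=G_u(f)\lambda_u^nE_u+O(1)$ with $G_u(f)\neq0$.
\end{itemize}

Most of our tools are classical. Lemma \ref{cri} is a case of \'Swi\k{a}tek's cross-ratio inequality \cite{S}, and Lemma \ref{koebe} is a form of the Koebe principle \cite{MS}. The integral formula for the cross-ratio is used in \cite{GS}. For equal exponents, the shortest arc argument and a two-term recursion with bounded error appear in \cite{GSTV}, and the dimension statements in \cite{P}. Inequality \eqref{push} is a $\mathcal C^2$ version of an estimate from \cite{GJSTV,T1}, where it is followed by a minimization and by numerical bounds. The new step is to add two consecutive instances of it by means of \eqref{idea}.

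\paragraph{Standing notation.} All constants may depend on $f$, but not on the iterate or the intervals considered. We write $X=O(Y)$ if $|X|\le KY$ for such a constant $K$, and $X\asymp Y$ if $X=O(Y)$ and $Y=O(X)$. The length of an interval $I$ is $|I|$. In all estimates $n$ is assumed to be large.

\section{Fibonacci Maps and Renormalization}

This section recalls the setting of \cite{PT} and the combinatorics of the golden rotation.

\subsection{The class of maps}

Fix $\ell_1,\ell_2\ge1$. Take numbers $x_1<0<x_3<x_4<1$ and $x_2,s\in(0,1)$, and increasing $\mathcal C^2$ diffeomorphisms $\varphi,\varphi^l,\varphi^r$ of $[0,1]$. They define a map of $[x_1,1]$ by
\begin{equation}\label{map}
f(x)=\begin{cases}
(1-x_2)\,\psi_s\circ\varphi(1-x/x_1)+x_2 & x\in[x_1,0),\\
x_1\big(\varphi^l(1-x/x_3)\big)^{\ell_1} & x\in[0,x_3],\\
0 & x\in U:=[x_3,x_4],\\
x_2\big(\varphi^r\big(\frac{x-x_4}{1-x_4}\big)\big)^{\ell_2} & x\in[x_4,1],
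\end{cases}
\end{equation}
where $\psi_s(x)=\big(((1-s)x+s)^{\ell_2}-s^{\ell_2}\big)/(1-s^{\ell_2})$ is a smooth diffeomorphism of $[0,1]$. Gluing $x_1$ to $1$ turns $f$ into a continuous monotone map of degree one of a circle $\Ci$.

\subsection{Renormalization}

If $x_2<x_3$, the renormalization $Rf$ is the first return map to $[x_1,x_2]$, written in the coordinate $x/x_1$. It has the form \eqref{map} with the two exponents exchanged. The class $\W$ consists of the maps for which every $R^nf$ is defined. Let $x_{1,n},\dots,x_{4,n},s_n$ be the parameters of $R^nf$, and put
$$
p_n=1/\ell_1\ \text{ for even }n,\qquad p_n=1/\ell_2\ \text{ for odd }n.
$$
For $n\ge1$ the parameter $s_n$ is, by definition, $s_n=x_{2,n}^{\,p_{n+1}}$. The vector of scaling ratios is $w_n=(\log S_{2,n},\dots,\log S_{5,n})$, where
$$
S_{2,n}=\frac{1-x_{4,n}}{1-x_{2,n}},\quad
S_{3,n}=\frac{x_{3,n}}{1-x_{4,n}},\quad
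S_{4,n}=\frac{x_{2,n}}{-x_{1,n}},\quad
S_{5,n}=s_n^{k_n},\quad k_n=\frac1{p_{n+1}}-1 .
$$

\subsection{Fibonacci combinatorics}

From now on $f\in\W$. Its rotation number is $\gamma=(\sqrt5-1)/2$, so there is a continuous monotone map $\theta:\Ci\to\R/\Z$ of degree one with $\theta(0)=0$ and $\theta\circ f=\theta+\gamma$. Let $q_{-1}=q_0=1$ and $q_{n+1}=q_n+q_{n-1}$. Then $q_n\gamma\equiv-(-\gamma)^{n+2}$ modulo $1$, and:
\begin{itemize}
\item[(C1)] Among $q_{n+1}$ consecutive points of an orbit of the rotation, two are neighbors exactly when their indices differ by $q_{n-1}$ or $q_n$. Their distance is then $\gamma^{n+1}$ or $\gamma^{n+2}$. In particular, any $k$ consecutive points cut the circle into arcs of length $\asymp1/k$.
\end{itemize}
These elementary facts, for which see \cite[Chapter I]{MS}, are the only dynamical results that we use without proof.

Put $Z_k=f^k(0)$ for $k\in\Z$. This is a point if $k\ge0$ and a closed arc if $k<0$, with $Z_{-1}=U$. Since $\theta(Z_k)=k\gamma$, the $Z_k$ are disjoint and are ordered like the points $k\gamma$. Since $f:\Ci\setminus U\to\Ci\setminus\{0\}$ is a homeomorphism, we have:
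\begin{itemize}
\item[(C2)] $f^k$ maps $\Ci\setminus(Z_{-1}\cup\dots\cup Z_{-k})$ homeomorphically onto $\Ci\setminus\{Z_0,\dots,Z_{k-1}\}$.
\end{itemize}
Write
$$
U_n=Z_{-q_n}=(-1)^n[a_n,b_n],\qquad Z_{q_{n-1}}=(-1)^nc_n .
$$
Then $0<c_{n+2}<a_n<b_n<c_n$. The map $R^nf$ is the rescaled first return map to $(-1)^n[-c_{n+1},c_n]$, and
$$
(x_{1,n},x_{2,n},x_{3,n},x_{4,n})=\frac1{c_n}\,(-c_{n+1},c_{n+2},a_n,b_n).
$$

Let $\phi_n=|f|^{p_n}$, taken on $[0,x_3]$ for even $n$ and on $[x_4,1]$ for odd $n$. By \eqref{map} it is a $\mathcal C^2$ diffeomorphism vanishing at an endpoint of $U$. Continue it across $U$ by its tangent line. Its derivative is then Lipschitz and does not vanish, and $\phi_n(U)=[-d_n,0]$, where $d_n>0$ depends only on the parity of $n$.

By (C1), $U_{n-1}$ and $U_n$ are neighbors among $Z_{-1},\dots,Z_{-q_n}$. So $f^{q_n}$ maps the arc between them homeomorphically onto $(-1)^{n-1}[0,c_{n-1}]$, and
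$$
F_n(t)=\phi_n\circ f^{q_n-1}\big((-1)^nt\big),\qquad t\in[-a_{n-1},b_n],
$$
is continuous and strictly decreasing. From $f^{q_n}(Z_k)=Z_{k+q_n}$ we read off its values, with $p=p_n$:
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccccc}
t&-a_{n-1}&-b_{n+1}&-a_{n+1}&0&a_{n+2}&b_{n+2}&c_{n+2}&a_n&b_n\\ \hline
F_n(t)&c_{n-1}^p&b_{n-1}^p&a_{n-1}^p&c_{n+1}^p&b_{n+1}^p&a_{n+1}^p&c_{n+3}^p&0&-d_n
\end{array}
\end{equation}

\section{The asymptotics of the scaling ratios}

We shall express everything through the positive sequence
$$
u_n=p_{n+1}\log\frac{b_n}{a_n}.
$$

\subsection{Bounds on the distortion}

For intervals $I,J$ separated by an interval $G$, put
$$
\Cr(I,J)=\frac{|I|\,|J|}{|G|\,|I\cup G\cup J|},\qquad
\mu(I,J)=\int_I\int_J\frac{dx\,dy}{(x-y)^2}=\log\big(1+\Cr(I,J)\big).
$$

We first separate the critical behavior of $f$ from the rest. Cut the circle open along $U$ in the source and at $0$ in the target, and write
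\begin{equation}\label{factor}
f=P\circ H,\qquad P(t)=\text{const}\cdot\int_0^tx^{\ell_2-1}(1-x)^{\ell_1-1}dx,
\end{equation}
where $P(1)$ is the length of the circle. The functions $P^{1/\ell_2}$ on $[0,1)$ and $(P(1)-P)^{1/\ell_1}$ on $(0,1]$ are smooth diffeomorphisms. Therefore $H$ is a $\mathcal C^2$ diffeomorphism on each of the three closed arcs into which $Z_0$ and $Z_1$ divide its domain. Since $\log DP$ is concave, Jensen's inequality gives
$$
\frac{P(y)-P(x)}{y-x}\ge\exp\Big(\frac1{y-x}\int_x^y\log DP\Big)\ge\sqrt{DP(x)DP(y)}.
$$
By a change of variables, $P$ does not increase $\mu$, and so it does not increase $\Cr$.

\begin{lem}\label{cri}
Let $T$ be an arc whose interior misses $Z_{-1},\dots,Z_{-k}$. Then $\Cr(f^kI,f^kJ)=O(\Cr(I,J))$ for all disjoint closed intervals $I,J\subset T$.
\end{lem}

\begin{proof}
Let $\nu$ be the variation measure of $\log DH$, which is finite, and let $T_i=f^i(\operatorname{int}T)$. By \eqref{factor} and the mean value theorem, $f$ multiplies cross-ratios in $T_i$ by at most $e^{2\nu(T_i)}$. By (C1), $|\theta(T)|=O(1/k)$. If $x\in T_i$ then $\theta(x)-i\gamma\in\theta(T)$, and by (C1) again this happens for $O(1)$ indices $0\le i<k$. Hence $\sum_{i<k}\nu(T_i)=O(1)$.
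\end{proof}

As $\phi_n$ is bi-Lipschitz, the same conclusion holds for $\phi_n\circ f^k$, and in particular for $F_n$.

\begin{prop}\label{apriori}
The ratios $b_n/a_n$ are bounded away from $1$.
\end{prop}

\begin{proof}
Cut the circle at the points $Z_0,\dots,Z_{q_{n+1}-1}$. Let $G$ be a shortest arc, with endpoints $Z_i,Z_j$, $i<j$, and let $I,J$ be the adjacent arcs. Then $\Cr(I,J)\ge1/3$. The interior of $I\cup G\cup J$ contains none of $Z_0,\dots,Z_{i-1}$, so by (C2) we can pull the three arcs back by $f^i$. By (C1), $G$ pulls back to $(-1)^m[0,c_m]$ with $m=n$ or $m=n+1$. Let $(-1)^m[c_m,c]$ be the pullback next to it. Lemma \ref{cri} shows that $c/c_m$ is bounded away from $1$.

The point $(-1)^mc$ lies in some $Z_k$. Its image under $\theta$ is at distance at most $\gamma^{m+1}+\gamma^{n+1}\le\gamma^{m-1}$ from $0$, and $\gamma^{m-1}$ is the corresponding distance for $(-1)^mc_{m-2}$. The ordering of the $Z_k$ gives $c\le c_{m-2}$. Thus the larger of $c_{n-2}/c_n$ and $c_{n-1}/c_{n+1}$ is bounded away from $1$.

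Now apply Lemma \ref{cri} to $F_n$ and the intervals $[-a_{n-1},0]$, $[a_n,b_n]$. By \eqref{table},
$$
(c_{n-1}/c_{n+1})^{p_n}-1=O\big(b_n/a_n-1\big).
$$
This finishes the proof if the larger ratio is $c_{n-1}/c_{n+1}$. Otherwise use the same inequality first at $n-1$, and note that $c_{n-1}/c_{n+1}>b_{n-1}/a_{n-1}$.
\end{proof}

\begin{lem}\label{koebe}
Let $F$ be a homeomorphism defined on an interval $T$ and satisfying $\Cr(FI,FJ)=O(\Cr(I,J))$ there. Let $M\subset T$ be an interval such that $|FM|=O(|FD|)$ for both components $D$ of $T\setminus M$. Then $|FI|/|I|\asymp|FM|/|M|$ for every interval $I\subset M$.
\end{lem}

\begin{proof}
Let $I,G\subset M$ be adjacent intervals, and let $J$ be the part of $T$ on the far side of $G$. Then $|FM|=O(|FJ|)$, so
$$
|FI|/|FG|\asymp\Cr(FI,FJ)=O(\Cr(I,J))=O(|I|/|G|).
$$
Exchanging $I$ and $G$ gives $|FI|/|I|\asymp|FG|/|G|$. Take for $G$ each component of $M\setminus I$ and add.
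\end{proof}

By \eqref{table} and Proposition \ref{apriori}, the lemma applies to $F_n$ with $T=[-b_{n+1},b_n]$ and $M=[-a_{n+1},a_n]$. Comparing $I$ with $[0,a_n]$, we get
\begin{equation}\label{dist}
\frac{|I|}{a_n}\asymp\frac{|F_n(I)|}{c_{n+1}^{\,p_n}}\qquad\text{for every interval }I\subset[-a_{n+1},a_n].
\end{equation}

\subsection{Asymptotics of renormalization}

Put $v_n=(u_{n-1},u_n)$ and $B_n(x,y)=(x+y,\ k_ny-x,\ x,\ k_ny)$.

\begin{prop}\label{recursion}
We have $u_{n+1}=p_n(u_n+u_{n-1})+O(1)$ and $w_n=-B_nv_n+O(1)$.
\end{prop}

\begin{proof}
Apply \eqref{dist} to $[0,b_{n+2}]$, $[c_{n+2},a_n]$, $[-a_{n+1},0]$ and $[0,a_{n+2}]$:
\begin{align}
b_{n+2}/a_n&\asymp1-(a_{n+1}/c_{n+1})^{p_n}\asymp1,\label{e1}\\
1-c_{n+2}/a_n&\asymp(c_{n+3}/c_{n+1})^{p_n}=s_{n+1},\label{e2}\\
a_{n+1}/a_n&\asymp(a_{n-1}/c_{n+1})^{p_n}-1\asymp s_n,\label{e3}\\
a_{n+2}/a_n&\asymp1-(b_{n+1}/c_{n+1})^{p_n}\asymp1-x_{4,n+1}.\label{e4}
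\end{align}
The last step of \eqref{e1} is Proposition \ref{apriori}, and it gives $b_{n+2}\asymp c_{n+2}\asymp a_n$. The last step of \eqref{e3} uses this and \eqref{e2}, both at $n-1$. It follows that
$$
s_n^{1/p_{n+1}}=\frac{c_{n+2}}{c_n}\asymp\frac{a_n}{b_n}\asymp\frac{a_n}{a_{n-2}}\asymp s_{n-1}s_{n-2}.
$$
So $s_n\asymp e^{-u_n}$, and the first claim follows on taking logarithms. Next, $1-x_{2,n}\asymp1$ and $x_{3,n}\asymp x_{2,n}=s_nS_{5,n}$, while $1-x_{4,n}\asymp s_{n-1}s_n$ by \eqref{e3} and \eqref{e4}. Hence
$$
S_{2,n}\asymp s_{n-1}s_n,\qquad S_{3,n}\asymp S_{5,n}/s_{n-1},\qquad S_{4,n}\asymp a_n/a_{n-1}\asymp s_{n-1}.
$$
Together with $S_{5,n}=s_n^{k_n}$, this is the second claim.
\end{proof}

The next proposition is the key step. It shows that the error in the recursion is positive, up to a summable term.

\begin{prop}\label{sharp}
There are $\kappa>0$ and a summable sequence $\varepsilon_n\ge0$ such that
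$$
u_{n+1}\ge p_n(u_n+u_{n-1})+\kappa e^{-u_{n-2}}-\varepsilon_n .
$$
\end{prop}

\begin{proof}
Replacing $x_1$ by $\tau x_1$ in \eqref{map} conjugates $f$ by a linear rescaling of the negative half-line. This changes neither the $u_n$ nor the right derivative of $f^2$ at $0$, and it divides the left derivative by $\tau$. We may therefore assume that these derivatives agree. Then $Df^2$ is positive and Lipschitz on $[-b_3,b_2]$.

Let $h$ have a non-vanishing Lipschitz derivative on a compact interval, and let $h[x,y]$ be the mean of $|Dh|$ between $x$ and $y$. Then $\log h[x,y]$ is Lipschitz. So for disjoint intervals $I=[x,x']$ and $J=[y,y']$,
\begin{equation}\label{lip}
\mu(hI,hJ)-\mu(I,J)=\log\frac{h[x,y]}{h[x',y]}+\log\frac{h[x',y']}{h[x,y']}=O(|I|).
\end{equation}

Follow the pair $I=U_{n+1}$, $J=U_n$ under $\phi_n\circ f^{q_n-1}$. Apply first $f^2$, then $f=P\circ H$ repeatedly, and finally $\phi_n$. Let $T$ be the interior of the convex hull of the pair. By (C2), $f^i(T)$ misses $Z_0$ and $Z_1$ for $2\le i<q_n$. Thus \eqref{lip} applies to each factor $H$, as well as to $f^2$ and $\phi_n$, and the factors $P$ do not increase $\mu$. The total increase of $\mu$ is therefore $O(\sigma_n)$, where
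$$
\sigma_n=\sum_{0\le i<q_n}|f^i(U_{n+1})|=\sum_{q_{n-1}<k\le q_{n+1}}|Z_{-k}| .
$$
The $Z_{-k}$ are disjoint, so $\sum\sigma_n<\infty$. By \eqref{table} the pair ends up as $[a_{n-1}^{p_n},b_{n-1}^{p_n}]$ and $[-d_n,0]$. The first of these has length $O(\sigma_n)$, so the final value of $\mu$ is
$$
u_{n-1}-\log\frac{d_n+b_{n-1}^{p_n}}{d_n+a_{n-1}^{p_n}}=u_{n-1}-O(\sigma_n).
$$
We have shown that
\begin{equation}\label{push}
\mu(U_n,U_{n+1})\ge u_{n-1}-O(\sigma_n).
\end{equation}

The half-line $(-1)^n[0,\infty)$ contains $U_{n+2}$, $U_n$ and the ray $(-1)^n(b_n,\infty)$, which are disjoint. Pairing all four sets with $U_{n+1}$, we get
$$
\frac{u_{n+1}}{p_n}=\log\frac{b_{n+1}}{a_{n+1}}\ge\mu(U_{n+1},U_{n+2})+\mu(U_n,U_{n+1})+\log\frac{b_n+b_{n+1}}{b_n+a_{n+1}} .
$$
By \eqref{e1} and \eqref{e3}, $b_{n+1}/b_n\asymp s_{n-2}<1$. By Proposition \ref{apriori} the last logarithm is then $\asymp s_{n-2}\asymp e^{-u_{n-2}}$. It remains to insert \eqref{push} at $n+1$ and at $n$.
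\end{proof}

\section{Statements and Proofs of the Theorems}

We first identify the coordinate $C_u(n)$. Let
$$
L(p)=\begin{pmatrix}1+p&1&0&-1\\-p&-1&0&1\\1&0&-1&0\\1-p&0&0&0\end{pmatrix},\qquad
A(p)=\begin{pmatrix}0&1\\p&p\end{pmatrix}.
$$
In \cite{PT} the step from $w_n$ to $w_{n+1}$ is described by $L(p_n)$, so the matrix acting on $w_{2n}$ is $L=L(p_1)L(p_0)$. By Proposition \ref{recursion},
\begin{equation}\label{A}
v_{2n+2}=Av_{2n}+O(1),\qquad A=A(p_1)A(p_0)=\begin{pmatrix}p_0&p_0\\p_0p_1&p_1+p_0p_1\end{pmatrix}.
\end{equation}
The matrix $A$ has positive entries and determinant $p_0p_1\le1$. So its eigenvalues satisfy $0<\lambda_s<\lambda_u$ and $\lambda_s<1$. The identity
$$
(1-\lambda_s)(1-\lambda_u)=1-p_0-p_1
$$
gives the description of $Q_+$, $\Gamma$ and $Q_-$ in the introduction. Let $e_s,e_u$ be eigenvectors of $A$, with $e_u$ positive, and let $\eta(v)$ be the $e_u$-coordinate of $v$. The linear form $\eta$ is a left Perron eigenvector of $A$, so its coefficients are positive.

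We have $L(p_n)B_n=B_{n+1}A(p_n)$, since both sides send $(x,y)$ to $(y+z,\,x-z,\,y,\,x+y-z)$, where $z=p_n(x+y)$. Hence
$$
E_u=-B_0e_u,\qquad E_s=-B_0e_s,\qquad E_1=(0,0,1,0),\qquad E_0=(0,1,0,1)
$$
are eigenvectors of $L$ with eigenvalues $\lambda_u,\lambda_s,1,0$. They form a basis, because $B_0$ is injective and $E_1$ is not in its image.

\begin{defin}[\cite{PT}]\label{def}
Let $C_u(n)$ be the $E_u$-coordinate of $w_{2n}$. The sequence $\{R^nf\}$ is \emph{degenerate} if $\limsup C_u(n)=\infty$, and \emph{bounded} otherwise.
\end{defin}

Proposition \ref{recursion} now gives
\begin{equation}\label{Cu}
C_u(n)=\eta(v_{2n})+O(1).
\end{equation}

\begin{rem}
Two conventions need a comment. First, the sign of $E_u$ is not specified in \cite{PT}. We take the one required by Definition \ref{def}; the inequality $G_u(f)<0$ in \cite{PT} corresponds to the opposite one. Second, the arXiv version of \cite{PT} displays the products $L(p_1)L(p_0)$ and $L(p_0)L(p_1)$ with their labels exchanged. This does not affect Theorem \ref{main}. Indeed, $\pi(y_2,\dots,y_5)=(y_5-y_3,\,y_2+y_3-y_5)$ satisfies $\pi L(p)=A(p)\pi$ and $\pi B_n=\mathrm{id}$, so \eqref{Cu} holds for the other product with another positive form $\eta$.
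\end{rem}

\begin{theo}\label{main}
Let $f\in\W$.
\begin{itemize}
\item[-] If $(\ell_1,\ell_2)\in Q_+$, then $C_u(n)=O(1)$, so $\{R^nf\}$ is bounded.
\item[-] If $(\ell_1,\ell_2)\in Q_-\cup\Gamma$, then $C_u(n)\to\infty$, so $\{R^nf\}$ is degenerate.
\end{itemize}
\end{theo}

\begin{proof}
In $Q_+$ both eigenvalues of $A$ lie in $(0,1)$. So $v_{2n}$ is bounded by \eqref{A}, and $C_u(n)$ is bounded by \eqref{Cu}.

In $Q_-\cup\Gamma$ we have $p_0+p_1\ge1$. Put $V_n=u_n+p_nu_{n-1}$. By Proposition \ref{sharp},
$$
V_{n+1}-V_n\ge(p_0+p_1-1)u_n+\kappa e^{-u_{n-2}}-\varepsilon_n\ge\kappa e^{-V_{n-2}}-\varepsilon_n .
$$
If $V_n$ were bounded, its increments would eventually exceed a positive constant, which is absurd. So it is unbounded, and since $\sum\varepsilon_n<\infty$ it tends to infinity. As $\eta(v_{2n})\asymp V_{2n}$, formula \eqref{Cu} gives $C_u(n)\to\infty$.
\end{proof}

This completes the proof of Theorem A. We turn to the non-wandering set, which up to countably many points is $K_f=\Ci\setminus\bigcup_{k\ge1}Z_{-k}$.

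\begin{theo}\label{geometry}
Let $f\in\W$.
\begin{itemize}
\item[-] If $\{R^nf\}$ is bounded, then $w_n=O(1)$ and $K_f$ has positive Hausdorff dimension.
\item[-] If $\{R^nf\}$ is degenerate, then $\lambda_u\ge1$ and $K_f$ has Hausdorff dimension zero. If $\lambda_u>1$, then $w_{2n}=G_u(f)\lambda_u^nE_u+O(1)$ with $G_u(f)>0$.
\end{itemize}
\end{theo}

\begin{proof}
By the previous proof and Proposition \ref{recursion}, $u_n$ and $w_n$ are bounded in the first case, while $\lambda_u\ge1$ and $u_n\to\infty$ in the second. If $\lambda_u>1$, solving \eqref{A} in the basis $e_u,e_s$ gives $v_{2n}=G_u(f)\lambda_u^ne_u+O(1)$. Here $G_u(f)>0$ because $u_n\to\infty$. Applying $-B_0$ gives the formula for $w_{2n}$.

For $1\le i\le q_{n+1}$, the arcs $Z_{-i}$ and $Z_{-i-q_n}$ are neighbors among $Z_{-1},\dots,Z_{-q_{n+2}}$. Call the closed arc $M$ between them a \emph{bridge} of order $n$. The arc $Z_{-i-q_{n+2}}$ splits $M$ into two bridges, of orders $n+2$ and $n+1$. Up to a countable set, $K_f$ is obtained from finitely many bridges by repeating this splitting.

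Let $p=p_{n+1}$. The map $\phi_{n+1}\circ f^{i-1}$ sends $Z_{-i}$, $M$ and $Z_{-i-q_n}$ onto $[-d_{n+1},0]$, $[0,a_n^p]$ and $[a_n^p,b_n^p]$. By Lemma \ref{cri} and Proposition \ref{apriori}, Lemma \ref{koebe} applies to it. So the three parts of $M$ have relative lengths comparable to
$$
\Big(\frac{a_{n+2}}{a_n}\Big)^p\asymp s_{n+2},\qquad
\frac{b_{n+2}^p-a_{n+2}^p}{a_n^p}\asymp1,\qquad
1-\Big(\frac{b_{n+2}}{a_n}\Big)^p\asymp s_{n+1}.
$$
The first two estimates follow from \eqref{e1} and Proposition \ref{apriori}, and the third from \eqref{dist} applied to $[b_{n+2},a_n]$.

In the degenerate case $s_n\to0$. For every $\tau\in(0,1)$ and all large $k$, the $O(2^k)$ bridges left after $k$ splittings are shorter than $\tau^k$. The dimension is thus at most $\log2/\log(1/\tau)$, and so it is zero.

In the bounded case $\inf s_n>0$. For some $\tau\in(0,1)$, the arcs removed at the $k^{th}$ splitting are then longer than $\tau^k$, for all $k\ge1$. The binary coding of the splittings therefore maps what remains of an initial bridge onto $[0,1]$ in a H\"older continuous way, and the dimension is positive.
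\end{proof}

\end{document}
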